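\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf L\'evy Processes Perturbed by Their Range:\\ Ray--Knight Theorem and Scaling Limits of\\ Heavy-Tailed Excited Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $Y_t=\xi_t+\delta|R_t|$, where $\xi$ is a L\'evy process and $|R_t|$ is the Lebesgue measure of the range of $Y$ up to time $t$. Let $\xi$ be spectrally positive, either $\alpha$-stable with $1<\alpha<2$ or with a Gaussian component ($\alpha=2$). We prove that a solution exists if and only if $-1<\delta<1/(\alpha-1)$. It is unique in law for $\delta<1$. For $\delta\ge1$ it is unique among solutions whose maximum before first passage has an explicit law. Its local time obeys a Ray--Knight theorem in which the perturbation acts as immigration. For stable processes with jumps of both signs we prove existence for $|\delta|<1$, and uniqueness on an explicit interval, which is $|\delta|<1/4$ in the symmetric case.

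\medskip
We then show that these processes are the scaling limits of once-excited random walks with steps of infinite variance. This is the counterpart, for jump processes, of the convergence of excited random walks to Brownian motion perturbed at its extrema.
\end{abstract}

\section{Introduction and main results}

The Ray--Knight theorems describe Brownian local time as a diffusion in the space variable. Much of their importance comes from the fact that this description survives self-interaction. If Brownian motion is pushed whenever it reaches a new extremum, its local times remain squared Bessel processes and only the dimension changes; see Le Gall and Yor \cite{LY} and also \cite{CPY,AHS}. This perturbed Brownian motion was constructed for all parameters in \cite{D96,PW,CD,D99}. Following T\'oth \cite{T}, Ray--Knight theorems became the main tool for self-interacting walks on $\Z$. In particular, Dolgopyat and Kosygina \cite{DK} proved that excited random walks with total drift $|\delta|<1$ per site converge to a perturbed Brownian motion. See \cite{KMP,KMMP} for later developments.

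For L\'evy processes with jumps, local time is not Markovian in space \cite{EK}. In the spectrally one-sided case it has been described through splitting trees \cite{La}, scale functions \cite{LP,LZ} and excursion theory \cite{CR}. Xu showed that it solves a stochastic Volterra equation, first for stable processes \cite{X1} and then for processes with a Gaussian component \cite{X2}. These results concern the unperturbed process. Perturbations at the running supremum have been studied in risk theory \cite{KO}. Davis and Peterson \cite{DP} gave a recurrence criterion for excited walks whose excited steps may be long but whose ordinary steps are bounded. We know of no earlier scaling limit for excited walks whose ordinary steps have infinite variance.

In this work we obtain such limits and their Ray--Knight theorem. The natural perturbation is by the measure of the range, and two difficulties appear. First, the range has holes, and its measure is not a continuous functional of the path. Second, the perturbation has the same scaling as a stable noise, so it is not small on short time intervals. Perturbed Brownian motion is singular only at time zero, when its range is a point. Here that singularity recurs at each of the infinitely many jumps into unvisited territory.

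\subsection{Main results}

The L\'evy process $\xi$ is of one of the following two types.
\begin{itemize}
\item[(S)] It is strictly stable with index $\alpha\in(1,2)$ and $\rho=\P(\xi_1>0)$. Its characteristic exponent is $\Psi(\theta)=|\theta|^\alpha e^{-i\pi\alpha(\rho-1/2)\operatorname{sgn}\theta}$. We put $\beta=\alpha-1$.
\item[(G)] It belongs to the class of \cite{X2}: it is spectrally positive, and
\[
\varPhi(\theta):=\log\E[e^{-\theta\xi_1}]=b\theta+c\theta^2+\int_0^\infty(e^{-\theta x}-1+\theta x)\,\nu(dx),\qquad b\ge0,\ c>0,
\]
with $\int(x\wedge x^2)\,\nu(dx)<\infty$. We put $\beta=1$.
\end{itemize}
In case (S) the process is spectrally positive, with $\varPhi(\theta)=\theta^\alpha$, when $\alpha\rho=\beta$. It is \emph{two-sided} when $\beta<\alpha\rho<1$. We omit the spectrally negative case, which follows by changing the signs of $\xi$, $Y$ and $\delta$.

We consider
\begin{equation}\label{main}
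Y_t=\xi_t+\delta\,|R_t|,\qquad R_t:=\overline{\{Y_s:0\le s\le t\}} .
\end{equation}
A \emph{solution} is a c\`adl\`ag adapted process satisfying \eqref{main} on some filtered probability space on which $\xi$ is a L\'evy process for the filtration. Put $T_z=\inf\{t:z\in R_t\}$ and $M_t=\sup_{s\le t}Y_s$.

When $\xi$ is spectrally positive, let $W$ be its scale function. It vanishes on $(-\infty,0]$ and has Laplace transform $1/\varPhi$; in case (S), $W(x)=x^\beta/\Gamma(\alpha)$. We call a solution \emph{proper} if, for all $a<0$ and almost all $m>0$,
\begin{equation}\label{proper}
\E\big[W(m-M_{T_a})^{-\delta};\,M_{T_a}<m\big]=\frac{W(m)}{W(m-a)^{1+\delta}} .
\end{equation}

\begin{theorem}\label{T1}
Let $\xi$ be spectrally positive, of type \textup{(S)} or \textup{(G)}. Then \eqref{main} has a solution if and only if $-1<\delta<1/\beta$. In that case a proper solution exists and is unique in law. If $\delta<1$, every solution is proper.
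\end{theorem}

The regime $1\le\delta<1/\beta$ has no Brownian analogue. It is possible because the process moves upwards by jumping over unvisited levels.

\begin{theorem}\label{T2}
Let $\xi$ be two-sided stable. Then \eqref{main} has a solution whenever $|\delta|<1$. The solution is unique in law if
\[
|\delta|<\delta_0:=\frac{t_+\wedge t_-}{2(t_++t_-)},\qquad\text{where } t_+=\tan\frac{\pi\alpha\rho}2,\quad t_-=\tan\frac{\pi\alpha(1-\rho)}2 .
\]
For symmetric $\xi$ we have $\delta_0=1/4$, for every $\alpha$.
\end{theorem}

We turn to the excited random walk of Benjamini and Wilson \cite{BW}, with general steps. Let $p$ be a centred law on $\Z$ whose support generates $\Z$. Assume that the random walk $X$ with step law $p$ satisfies $k^{-1/\alpha}X_k\Rightarrow\xi_1$, with $\xi$ of type (S). Let $\tilde p$ be any law on $\Z$ with finite mean $\delta$. The excited walk $S$ starts at $0$. Its next step has law $\tilde p$ if it is visiting its current site for the first time, and law $p$ otherwise. Set $Y^n_t=S_{\lfloor n^\alpha t\rfloor}/n$.

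\begin{theorem}\label{T3}
If $|\delta|<1$, then $(Y^n)$ is tight in the Skorokhod topology and every limit point solves \eqref{main}. Moreover, $Y^n$ converges in law to the unique solution given by Theorem~\ref{T2}, or the unique proper solution given by Theorem~\ref{T1}, in each of these cases:
\begin{enumerate}
\item[(1)] $\xi$ is two-sided and $|\delta|<\delta_0$;
\item[(2)] $\xi$ is spectrally positive and $|\delta|<1$;
\item[(3)] $1\le\delta<1/\beta$, both $p$ and $\tilde p$ are carried by $\{-1,0,1,\dots\}$, and $\tilde p(-1)+\tilde p(0)>0$.
\end{enumerate}
\end{theorem}

Thus the limit depends on the excited step only through its mean. Our last result is the Ray--Knight theorem. For $0\le V\in C_b^2(\R)$ and $m\in\R$, let $h_m$ be the generalized scale function of \cite{LP}. It vanishes on $[m,\infty)$ and solves
\begin{equation}\label{hm}
h_m(x)=W(m-x)+\int_x^mW(s-x)V(s)h_m(s)\,ds,\qquad x<m .
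\end{equation}
Let $\xi^c$ be the continuous martingale part of $\xi$ and $\widetilde N$ its compensated jump measure.

\begin{theorem}\label{T4}
Let $Y$ be the proper solution of Theorem~\ref{T1}, let $a<0$ and write $M=M_{T_a}$. Then $T_a<\infty$ a.s., and the following hold.
\begin{enumerate}
\item[(1)] The occupation measure of $Y$ on $[0,T_a]$ has the density
\begin{align*}
L(x)={}&W(x-a)-W(x)+\delta\big(W(x-a)-W(x-M)\big)+\int_0^{T_a}W'(x-Y_s)\,d\xi^c_s\\
&+\int_0^{T_a}\!\!\int_0^\infty\big(W(x-Y_{s-})-W(x-Y_{s-}-z)\big)\,\widetilde N(ds,dz).
\end{align*}
\item[(2)] For almost all $m>0$,
\[
\E\big[e^{-\int VL}\,h_m(M)^{-\delta};\,M<m\big]=h_m(0)\,h_m(a)^{-1-\delta}.
\]
If $V$ vanishes on $[0,\infty)$, then
\begin{equation}\label{power}
\E\big[e^{-\int VL}\big]=Z(a)^{-1-\delta},\qquad\text{where } Z(x)=1+\int_x^0W(s-x)V(s)Z(s)\,ds .
\end{equation}
\item[(3)] In the stable case, $|a|/(M+|a|)$ has the law $\mathrm{Beta}(1-\delta\beta,\ \beta+\delta\beta)$.
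\end{enumerate}
\end{theorem}

The kernels in (1) are those of Xu's equation \cite[Theorem 1.1]{X2}, with the noise indexed by time rather than by level. The new term is an immigration at rate $\delta$ that lasts until the local time becomes extinct. By \eqref{power}, the law of $L$ on $[a,0]$ is the $(1+\delta)$-th convolution power of its law for $\delta=0$. For Brownian motion this is the passage from dimension $2$ to dimension $2+2\delta$ in \cite{LY}.

\begin{remark}\rm
Three questions are left open: uniqueness for two-sided $\xi$ when $|\delta|\ge\delta_0$, pathwise uniqueness, and the existence of improper solutions when $\delta\ge1$.
\end{remark}

The two uniqueness proofs are different. For two-sided $\xi$, the hitting distributions of finite sets satisfy a closed linear hierarchy. It is contractive because harmonic measure, as a function of the starting point, has total variation bounded independently of the set. This is in the spirit of the dualities for discontinuous drifts in \cite{BMS,MW}. For spectrally positive $\xi$, we use a martingale of Az\'ema--Yor type \cite{AY} to get Abel equations for downward passages; their discrete version resembles the final size equations for epidemics \cite{Ba}. Upward passages then satisfy a Volterra equation. In the stable case it is scale invariant and not contractive for $\delta\ge1$, and we prove uniqueness for it by means of Barnes' first lemma.

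\smallskip
\textit{\textbf{Organization of this paper.}} Section~\ref{S2} contains preliminaries. Uniqueness for two-sided processes is proved in Section~\ref{S3}. Section~\ref{S4} proves Theorem~\ref{T4} and the non-existence statements. Uniqueness for spectrally positive processes is proved in Section~\ref{S5}. Existence and Theorem~\ref{T3} are proved in Section~\ref{S6}.

\smallskip
\textit{\textbf{Notation.}} We write $\cL$ for the generator of $\xi$, $\tau_z=\inf\{t:Y_t\ge z\}$ and $\lambda=\delta\beta$. When two solutions are compared, $\Delta$ denotes the difference between their values of a given quantity. The constant $C$ may differ between occurrences.

\section{Preliminaries}\label{S2}

\subsection{General initial states}

A \emph{state} is a pair $(y,B)$, where $y\in\R$ and $B$ is a bounded Borel set, identified with $\one_B\in L^1(\R)$. A solution from $(y,B)$ satisfies
\[
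Y_t=y+\xi_t+\delta A_t,\qquad A_t=|R_t\setminus B| .
\]
Since $Y$ is c\`adl\`ag, $A$ is continuous. Hence $Y$ has the same jumps as $\xi$ and is quasi-left-continuous. In particular, for fixed $z$ we have a.s.\ $Y_{T_z}=z$ on $\{T_z<\infty\}$, and $\tau_{z'}\uparrow\tau_z$ as $z'\uparrow z$.

Until $Y$ leaves an interval of length $\ell$, we have $|\xi_t|\le(1+|\delta|)\ell$. So exit times from bounded intervals have an exponential moment. In case (S) their $k$-th moments are $O(\ell^{\alpha k})$.

\begin{lemma}\label{Ldyn}
Let $H\in C_b^2(\R)$ and let $\sigma$ be a stopping time. Assume either that $\chi(t)=e^{-qt}$ with $q>0$ and $H'\in L^1$, or that $\chi$ is a polynomial and $\sigma$ is at most the exit time from a bounded interval. Then
\begin{align*}
\E[\chi(\sigma)H(Y_\sigma)]={}&\chi(0)H(y)+\E\int_0^\sigma\big(\chi'(t)H+\chi(t)\cL H\big)(Y_t)\,dt\\
&+\delta\int_{B^c}H'(z)\,\E[\chi(T_z);T_z<\sigma]\,dz .
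\end{align*}
\end{lemma}

\begin{proof}
The measure $dA$ is the image of Lebesgue measure on $B^c$ under $z\mapsto T_z$. Moreover $Y_{T_z}=z$ unless $z$ is one of the countably many endpoints of jumps. Therefore
\begin{equation}\label{cov}
\int_0^\sigma f(t,Y_t)\,dA_t=\int_{B^c}f(T_z,z)\one_{\{T_z<\sigma\}}\,dz .
\end{equation}
Apply It\^o's formula at $\sigma\wedge t$ and let $t\to\infty$ by dominated convergence.
\end{proof}

Given $\mathcal F_\sigma$, on $\{\sigma<\infty\}$, the conditional law of $Y_{\sigma+\cdot}$ is a.s.\ the law of a solution from $(Y_\sigma,B\cup R_\sigma)$. We call this a \emph{restart}.

\begin{lemma}\label{Lred}
Consider a class of solutions that is stable under restarts, and under mixtures of solutions with the same initial state. Suppose that within this class the initial state determines
\[
\E[f(Y_t);T_F>t],\qquad T_F:=\min_{z\in F}T_z,
\]
for all $t\ge0$, all $f\in C_c^\infty$ and almost all finite sets $F\subset B^c$ of each cardinality. Then the initial state determines the law of $Y$.
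\end{lemma}

\begin{proof}
Integrating over the points of $F$ gives all mixed moments of $f(Y_t)$ and the bounded variables $\int g\one_{(B\cup R_t)^c}$, $g\in C_c$. So the law of the state $(Y_t,B\cup R_t)$ is determined for each $t$. Restarting at successive times determines the finite-dimensional laws, as in \cite[Theorem 4.4.2]{EKu}.
\end{proof}

\subsection{Potential densities of stable processes}

\begin{lemma}\label{Lu}
In case \textup{(S)}, the $q$-potential density $u$ of $\xi$, $q>0$, is continuous and vanishes at infinity. It is convex and strictly increasing on $(-\infty,0]$, and convex and strictly decreasing on $[0,\infty)$. If $\xi$ is two-sided, then
\begin{equation}\label{tv}
\|u'-u'(\cdot+d)\|_{L^1}\le\delta_0^{-1}\big(u(0)-u(d)\big),\qquad d\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi_+=\pi\alpha\rho$ and $\phi_-=\pi\alpha(1-\rho)$. In $u(x)=\pi^{-1}\operatorname{Re}\int_0^\infty e^{-i\theta x}(q+\Psi(\theta))^{-1}d\theta$, rotate the contour to the imaginary axis. If $\phi_\pm<\pi$, no pole is crossed, and
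\[
u(\pm x)=\frac1\pi\int_0^\infty e^{-sx}k_\pm(s)\,ds,\qquad k_\pm(s)=\frac{s^\alpha\sin\phi_\pm}{q^2+2qs^\alpha\cos\phi_\pm+s^{2\alpha}},\qquad x\ge0 .
\]
In the spectrally positive case $\phi_-=\pi$, and then $u(-x)=u(0)\exp(-q^{1/\alpha}x)$. This proves the first assertions.

By convexity, $u-u(\cdot+d)$ is monotone on each of the three intervals cut out by $0$ and $-d$. Its total variation is therefore $2(u(0)-u(d))+2(u(0)-u(-d))$. Next,
\[
\frac{k_+(s)}{k_-(s)}=\frac{\sin\phi_+}{\sin\phi_-}\cdot\frac{1+r\cos\phi_-}{1+r\cos\phi_+},\qquad r=\frac{2qs^\alpha}{q^2+s^{2\alpha}} .
\]
The right side is monotone in $r\in[-1,1]$, with extreme values $t_+/t_-$ and $t_-/t_+$. Hence $u(0)-u(-d)\le\frac{t_+\vee t_-}{t_+\wedge t_-}(u(0)-u(d))$, and \eqref{tv} follows.
\end{proof}

\section{Weak uniqueness for two-sided stable processes}\label{S3}

Fix $q>0$ and a solution from $(y,B)$. For a finite set $F$ and $x\in F$, put
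\[
\psi(F,x)=\E[e^{-qT_F};\,Y_{T_F}=x].
\]

\begin{lemma}\label{Lhier}
For every $a\in F$,
\begin{equation}\label{hier}
\sum_{x\in F}\psi(F,x)\,u(a-x)=u(a-y)-\delta\int_{B^c}u'(a-z)\,\psi(F\cup\{z\},z)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_\eps$ be the entrance time into the closed $\eps$-neighbourhood of $F$. For $f\in C_c^\infty(a-\eps,a+\eps)$, the function $H=\int u(v-\cdot)f(v)\,dv$ satisfies $(\cL-q)H=-f$. So the time integral in Lemma~\ref{Ldyn} vanishes for $\sigma=\sigma_\eps$. Let $f$ tend to the Dirac mass at $a$. Then $H\to u(a-\cdot)$ uniformly and $H'\to-u'(a-\cdot)$ in $L^1$. Finally let $\eps\downarrow0$, using $\sigma_\eps\uparrow T_F$ and quasi-left-continuity.
\end{proof}

\begin{proposition}\label{Ptwo}
If $|\delta|<\delta_0$, any two solutions from the same state have the same law.
\end{proposition}

\begin{proof}
Fix $x\in F$ and put $F'=F\setminus\{x\}$. Apply \eqref{hier} with $\delta=0$ to the process $x-\xi$ and the set $F'$. This gives weights $\pi_a\ge0$, $a\in F'$, of total mass $\bar\pi<1$, such that
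\[
g(z):=u(x-z)-\sum_{a\in F'}\pi_a u(a-z)=\sum_{a\in F'}\pi_a\big(u(x-z)-u(a-z)\big)+(1-\bar\pi)\,u(x-z)
\]
vanishes on $F'$. The second expression shows that $g(x)>0$. Together with \eqref{tv} and $\|u'\|_{L^1}=2u(0)$, it also gives
\[
\|g'\|_{L^1}\le\delta_0^{-1}g(x).
\]
Form the same linear combination of the equations \eqref{hier}, and subtract the results for the two solutions:
\[
g(x)\,\Delta\psi(F,x)=\delta\int_{B^c}g'(z)\,\Delta\psi(F\cup\{z\},z)\,dz .
\]
Thus $\sup|\Delta\psi|\le(|\delta|/\delta_0)\sup|\Delta\psi|$, where the supremum over all $(F,x)$ is at most $1$. Hence $\Delta\psi=0$.

For $f\in C_c^\infty$, Lemma~\ref{Ldyn} with $H=\int u(v-\cdot)f(v)\,dv$ expresses $\E\int_0^{T_F}e^{-qt}f(Y_t)\,dt$ in terms of $\psi$. Since $q$ is arbitrary, the right-continuous function $t\mapsto\E[f(Y_t);T_F>t]$ is determined. Apply Lemma~\ref{Lred}.
\end{proof}

\section{Abel equations and the Ray--Knight theorem}\label{S4}

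In this section and the next, $\xi$ is spectrally positive. We recall from \cite{Ky,X2} that $W\in C^2(0,\infty)$, that $W(x)\asymp x^\beta$ near $0$, that $W(x)\le Cx^\beta$, and that $W(x+r)/W(x)\to1$ as $x\to\infty$. Also $\cL[W(s-\cdot)]$ is the Dirac mass at $s$, in the sense of distributions.

In case (G), \cite[Lemma 2.1]{X2} states that $cW'+\kappa_0*W'=1$ on $[0,\infty)$, where $\kappa_0(x)=b+\int_x^\infty\nu[t,\infty)\,dt$ is locally integrable. Solving this equation by the resolvent of $\kappa_0/c$ shows that $W'$ is locally absolutely continuous on $[0,\infty)$.

The function $h=h_m$ of \eqref{hm} is $C^2$ on $(-\infty,m)$, and $h/W(m-\cdot)$ is at least $1$ and Lipschitz on every $[a,m)$. In case (G) this follows by differentiating \eqref{hm}. In case (S), rescaling the Neumann series gives $h(x)=W(m-x)\sum_{j\ge0}(m-x)^{j\alpha}c_j(x)$ with $\|c_j\|_{C^2}\le C^j/\Gamma(j\alpha+\alpha)$. In both cases $\cL h=Vh$ on $(-\infty,m)$.

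We use only states for which $B\cap[y,\infty)=[y,\bar y]$ up to a null set, for some $\bar y\ge y$, and we put $M_t=\bar y\vee\sup_{s\le t}Y_s$. Since $Y$ has no negative jumps, restarts preserve this property. The state is \emph{fresh above $a$} if $B\cap[a,\infty)$ is null. Note that $M_{T_a}=\infty$ a.s.\ on $\{T_a=\infty\}$ when $a<y$.

\begin{lemma}\label{Label}
For $a<y$, $m>\bar y$ and $h=h_m$,
\begin{equation}\label{abel}
\E\Big[e^{-\int_0^{T_a}V(Y_s)ds}\,h(M_{T_a})^{-\delta};\,M_{T_a}<m\Big]\le\frac{h(y)}{h(a)\,h(\bar y)^{\delta}}\exp\Big\{\delta\int_{[a,y]\setminus B}\frac{h'}{h}\Big\}.
\end{equation}
Call $Y$ proper if equality holds for $V=0$, all $a<y$ and almost all $m>\bar y$. For the state $(0,\emptyset)$ this is \eqref{proper}. Then:
\begin{enumerate}
\item[(1)] equality for $V=0$ implies equality for every $V$, with the same $a$ and $m$;
\item[(2)] restarts and mixtures of proper solutions are proper;
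\item[(3)] if $\delta<1$, every solution is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
By It\^o's formula,
\[
N^V_t=h(Y_t)\exp\Big\{-\int_0^tV(Y_s)\,ds-\delta\int_0^t\frac{h'}h(Y_s)\,dA_s\Big\}
\]
is a bounded martingale when stopped at $T_a\wedge\tau_{m-r}$, $r>0$. Letting $r\downarrow0$ gives
\[
h(y)=\E[N^V_{T_a};M_{T_a}<m]+d_V(a,m),\qquad d_V(a,m):=\lim_{r\downarrow0}\E\big[N^V_{\tau_{m-r}};\tau_{m-r}<T_a\big]\ge0 .
\]
Up to a null set, $R_{T_a}\setminus B=([a,y]\setminus B)\cup(\bar y,M_{T_a}]$. So \eqref{cov} yields \eqref{abel}, with equality exactly when $d_V(a,m)=0$.

Since $\log(h/W(m-\cdot))$ is Lipschitz on $[a,m)$, we have $N^V\le CN^0$. This proves (1). On $\{\tau_{m-r}<T_a\}$ we have $N^0_{\tau_{m-r}}\le CW(r)^{1-\delta^+}$, which proves (3).

For (2), mixtures are immediate. The defect $d_0(a,m)$ increases as $a$ decreases, so properness need only be tested along integers $a\to-\infty$. By Fatou's lemma, $N^0_{t\wedge T_a}\one_{\{t\wedge T_a<\tau_m\}}$ is a non-negative supermartingale. If $d_0(a,m)=0$, it loses no mass and is a uniformly integrable martingale. Optional stopping at $\sigma$ then gives equality for the restarted solution on $\{\sigma<T_a\wedge\tau_m\}$. Fubini's theorem in $m$ completes the proof.
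\end{proof}

\begin{lemma}\label{Ldown}
Let $-1<\delta<1/\beta$ and $a<y$. For a proper solution, the law of $(T_a,M_{T_a})$ on $\{T_a<\infty\}$ is determined by $a$, $y$ and $B\cap[a,\infty)$. If the state is fresh above $a$, then $T_a<\infty$ a.s., and
\begin{equation}\label{lapM}
\E\big[e^{-\theta(M_{T_a}-y)}\big]=\frac{\int_0^\infty e^{-\theta s}\,W(s)\,W(s+y-a)^{-1-\delta}\,ds}{\int_0^\infty e^{-\theta s}\,W(s)^{-\delta}\,ds},\qquad\theta>0 .
\end{equation}
In case \textup{(S)} this means that $(y-a)/(M_{T_a}-a)$ has the law $\mathrm{Beta}(1-\lambda,\beta+\lambda)$.
\end{lemma}

\begin{proof}
For $V\equiv q$ we have $h_m=W^{(q)}(m-\cdot)$, where $W^{(q)}$ is the $q$-scale function. The left side of \eqref{abel} is then the convolution of the measure $\E[e^{-qT_a};M_{T_a}\in\cdot\,]$ with $(W^{(q)})^{-\delta}$. This kernel is positive, locally integrable since $\lambda<1$, and of at most exponential growth. Laplace transformation in $m$ therefore determines the measure, and gives \eqref{lapM} when $q=0$.

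The ratio in \eqref{lapM} tends to $1$ as $\theta\downarrow0$, because $\int^\infty W^{-\delta}=\infty$ and the two integrands are equivalent at infinity. Hence $T_a<\infty$.

Finally, let $\mathbf b$ have the stated Beta law. For $0<x<m$,
\[
\E\big[(m-x/\mathbf b)^{-\lambda};\,x/\mathbf b<m\big]=\frac{\int_{x/m}^1(mt-x)^{-\lambda}(1-t)^{\beta+\lambda-1}dt}{\mathrm B(1-\lambda,\beta+\lambda)}=(m-x)^\beta m^{-\beta-\lambda}.
\]
This is the equality in \eqref{abel} for $a=0$ and $y=x$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T4}}]
The finiteness of $T_a$, part (3) and the first formula of (2) are contained in the last two lemmas.

Suppose $V=0$ on $[0,\infty)$, so that $h_m=W(m-\cdot)$ there. Put $\zeta_m=(W(m)/W(m-M))^\delta\one_{\{M<m\}}$. For almost all $m$,
\[
\E\big[e^{-\int_0^{T_a}V(Y_s)ds}\zeta_m\big]=\big(W(m)/h_m(a)\big)^{1+\delta}.
\]
As $m\to\infty$ we have $\zeta_m\to1$ a.s., and the case $V=0$ gives $\E\zeta_m\to1$. So $\zeta_m\to1$ in $L^1$. Dividing \eqref{hm} by $W(m)$ shows that $h_m(a)/W(m)\to Z(a)$. This proves \eqref{power}.

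For (1), take $f\in C_c^\infty$ and $H=\int W(x-\cdot)f(x)\,dx$, so that $\cL H=f$. By It\^o's formula and \eqref{cov},
\begin{align*}
\int_0^{T_a}f(Y_s)\,ds={}&H(a)-H(0)+\delta\big(H(a)-H(M)\big)-\int_0^{T_a}H'(Y_s)\,d\xi^c_s\\
&-\int_0^{T_a}\!\!\int_0^\infty\big(H(Y_{s-}+z)-H(Y_{s-})\big)\,\widetilde N(ds,dz).
\end{align*}
The function $r\mapsto\int(W(r)-W(r-z))^2\nu(dz)$ equals $Cr^{\beta-1}$ on $(0,\infty)$ in case (S). In case (G) it is locally bounded, and so is $W'$. The stochastic Fubini theorem therefore applies on $[0,T_a\wedge t]$ for every $t$, and (1) follows.
\end{proof}

\begin{proposition}\label{Pnon}
If $\delta\le-1$ or $\delta\ge1/\beta$, then \eqref{main} has no solution.
\end{proposition}

\begin{proof}
Since $Y$ has no negative jumps, $|R_t|\ge(-Y_t)^+$. If $\delta\le-1$, this forces $\xi_t\ge0$ for all $t$, which is false.

Let $\delta\ge1/\beta$ and consider a state with $\bar y=y$. For $V=0$, the right side of \eqref{abel} is locally bounded in $m>y$, whereas $W^{-\delta}$ is not integrable at $0$. Integration in $m$ gives $M_{T_a}\in\{y,\infty\}$ a.s. The value $y$ is impossible, since $Y\ge y+\xi$ and $\xi$ enters $(0,\infty)$ immediately. So $Y$ never goes below $y$. Apply this at time $0$ and at all $\tau_z$ with $z>0$ rational. It follows that $Y$ is non-decreasing. Then $\xi$ has bounded variation, a contradiction.
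\end{proof}

\section{Weak uniqueness for spectrally positive processes}\label{S5}

Throughout this section $-1<\delta<1/\beta$ and $\delta\ne0$.

\subsection{A scale-invariant integral equation}

In case (S), the overshoot $\mathbf o$ of $\xi$ above the level $1$ has density $\pi^{-1}\sin(\pi\beta)\,t^{-\beta}(1+t)^{-1}$; see \cite[Chapters III and VIII]{Be}. Let $\mathbf b$ be an independent $\mathrm{Beta}(1-\lambda,\beta+\lambda)$ variable, and put $\mathbf s=\mathbf b/\mathbf o$. Multiplying the two Mellin transforms gives
\begin{equation}\label{K}
K(s):=\delta\,\E[\mathbf s^{-s}]=\frac{\Gamma(s-\beta)\,\Gamma(1-\lambda-s)}{\Gamma(-\lambda)\,\Gamma(1-\beta)},\qquad 0<\operatorname{Re}s<\beta\wedge(1-\lambda).
\end{equation}

\begin{lemma}\label{Lmel}
Let $\varphi$ be measurable on $(0,\infty)$ with $|\varphi(r)|\le Ce^{-r/2}$. Suppose that
\[
\varphi(r)=\delta e^{-r}\,\E[\varphi(r\mathbf s)]\quad\text{for all }r>0,\qquad\int_0^\infty\varphi(r)\,r^{\beta-1}dr=0 .
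\]
Then $\varphi=0$.
\end{lemma}

\begin{proof}
Write $\int_{(x)}$ for $\frac1{2\pi i}\int_{x-i\infty}^{x+i\infty}$. The Mellin transform $\hat\varphi(s)=\int_0^\infty\varphi(r)r^{s-1}dr$ is holomorphic in $\operatorname{Re}s>0$ and bounded on closed vertical strips there, and $\hat\varphi(\beta)=0$. Fix $0<x<x'<\beta\wedge(1-\lambda)$. By Mellin inversion, $\varphi(r)=e^{-r}\int_{(x)}K(w)\hat\varphi(w)r^{-w}dw$ almost everywhere. Hence
\begin{equation}\label{mel}
\hat\varphi(s)=\int_{(x)}\Gamma(s-w)K(w)\hat\varphi(w)\,dw,\qquad\operatorname{Re}s>x .
\end{equation}
Put $\gamma=(1+\beta-\lambda)/2$, which exceeds $x'$. For real $t$ define
\[
P_t(s)=\Gamma(\gamma+it-s)\,\Gamma(\gamma-it-s),\qquad J(t)=\int_{(x')}\Gamma(s-\beta)P_t(s)\hat\varphi(s)\,ds .
\]
The line $(x')$ in $J$ may be replaced by $(x)$.

Barnes' first lemma \cite[\S14.52]{WW} states that
\[
\frac1{2\pi i}\int\Gamma(a_1+s)\Gamma(a_2+s)\Gamma(b_1-s)\Gamma(b_2-s)\,ds=\frac{\prod_{i,j}\Gamma(a_i+b_j)}{\Gamma(a_1+a_2+b_1+b_2)},
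\]
where the contour separates the poles of the first two factors from those of the last two. Take $a_1=-\beta$, $a_2=-w$ with $\operatorname{Re}w=x$, and $b_{1,2}=\gamma\pm it$ with $t\ne0$. The only pole on the wrong side of $(x')$ is $s=\beta$. Subtracting its residue, we get
\[
\int_{(x')}\Gamma(s-\beta)\Gamma(s-w)P_t(s)\,ds=P_t(\beta)\Big(\frac{P_t(w)}{\Gamma(1-\lambda-w)}-\Gamma(\beta-w)\Big).
\]
Insert \eqref{mel} into $J$; Fubini's theorem applies by Stirling's formula. Using \eqref{K}, and \eqref{mel} at $s=\beta$, we find
\[
J(t)=P_t(\beta)\Big(\frac{J(t)}{\Gamma(-\lambda)\Gamma(1-\beta)}-\hat\varphi(\beta)\Big)=\frac{|\Gamma(\gamma-\beta+it)|^2}{\Gamma(-\lambda)\Gamma(1-\beta)}\,J(t).
\]
The multiplier tends to $0$ as $t\to\infty$, so $J(t)=0$ for large $t$. Since $J$ is real-analytic, $J\equiv0$.

By the Beta integral, $P_t(s)=\Gamma(2\gamma-2s)\int_\R e^{itv}(2\cosh\frac v2)^{2s-2\gamma}dv$. Uniqueness of Fourier transforms now gives
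\[
\int_{(x)}\Gamma(s-\beta)\,\Gamma(2\gamma-2s)\,\hat\varphi(s)\,r^{2s}\,ds=0\qquad\text{for all }r\ge2 .
\]
The integrand decays exponentially, so the left side is real-analytic in $\log r$ and vanishes for all $r>0$. Therefore $\hat\varphi=0$, and $\varphi=0$ almost everywhere. Since $\mathbf s$ has a density, the equation gives $\varphi=0$ everywhere.
\end{proof}

\subsection{Exit from an interval}

Fix $a<y$. For $z>\bar y$ put $\sigma_z=T_a\wedge\tau_z$.

\begin{proposition}\label{Pexit}
For a proper solution, the law of $(\sigma_z,Y_{\sigma_z})$ and the measures $\P(Y_t\in\cdot\,,\,t<\sigma_z)$ are determined by $a$, $z$, $y$ and $B\cap[a,\infty)$.
\end{proposition}

\begin{proof}
Since $\sigma_z$ has an exponential moment, it suffices to show that two proper solutions with the same data give the same values to
\[
\mu^k_z(H)=\E[\sigma_z^kH(Y_{\sigma_z})],\qquad G^k_z(H)=\E\int_0^{\sigma_z}t^kH(Y_t)\,dt,\qquad\psi^k(v,z)=\E[T_v^k;T_v<\sigma_z],
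\]
for all $k\ge0$, all $z>\bar y$ and almost all $v$. We assume this for all orders below $k$, and drop the superscript $k$.

\smallskip
\emph{Step 1: linear relations.} By Lemma~\ref{Ldown}, $\Delta\psi(v,z)=0$ for $v<y$, and $\Delta\mu_z$ is carried by $[z,\infty)$. Put
\[
D(v,r)=\Delta\psi(v,v+r)\one_{\{v>\bar y\}},\qquad r>0 .
\]
This function is left-continuous in $r$. Lemma~\ref{Ldyn} with $\chi(t)=t^k$ and the induction hypothesis give
\begin{equation}\label{lin}
\Delta\mu_z(H)=\Delta G_z(\cL H)+\delta\int_0^\infty H'(z-s)\,D(z-s,s)\,ds .
\end{equation}
Only the values of $H$ on $[a,\infty)$ enter here.

Now let $H$ be continuous, bounded on $[a-1,\infty)$, absolutely continuous on $[a-1,z]$, and harmonic for $\xi$ on $(-\infty,z)$. Smooth averages of the translates $H(\cdot-t)$, $0<t<\eps$, are again harmonic there. Letting $\eps\downarrow0$, we see that \eqref{lin} holds for $H$, without the term $\Delta G_z$. For $H=W(z-\cdot)$ this yields
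\begin{equation}\label{constraint}
\int_0^\infty W'(s)\,D(z-s,s)\,ds=0 .
\end{equation}

\emph{Step 2: a Volterra equation.} Let $v>\bar y$. To hit $v$, the process first reaches $[v,\infty)$ and then descends to $v$. Its state at time $\tau_v$ is fresh above $v$. Let $g$ be bounded with bounded support. Let $f_g(x)$ be the expectation of $g(M_{T_0})$ for a proper solution started at $x\ge0$ and fresh above $0$; it is determined by Lemma~\ref{Ldown}.

Restart at $\tau_v$ and expand $T_v^k=(\tau_v+(T_v-\tau_v))^k$. The terms containing $\tau_v^j$ with $j<k$ agree for the two solutions, by Lemma~\ref{Ldown} and the induction hypothesis. Hence
\begin{equation}\label{volt}
\Delta\E\big[T_v^k\,g(M_{T_v}-v);\,T_v<T_a\big]=\Delta\mu_v(H_g)=\delta\int_0^\infty H_g'(v-s)\,D(v-s,s)\,ds .
\end{equation}
Here $H_g(x)=f_g(0)+\E[f_g(x+\xi_\tau-v)-f_g(0);\tau<\infty]$, where $\tau$ is the first time $x+\xi\ge v$. The second equality in \eqref{volt} needs the regularity required in Step 1, which we check in each case.

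\smallskip
\emph{Step 3: case} (G). Take $g$ continuous with $|g|\le1$. Then $f_g$ is continuous by \eqref{lapM}. The process $s-\xi$, killed below $0$, has potential density $W(s)-W(s-\cdot)$; see \cite[Corollary 8.8]{Ky}. By the compensation formula,
\[
H_g(v-s)=f_g(0)+\int_0^\infty\big(W(s)-W(s-t)\big)\int_{(t,\infty)}\big(f_g(x-t)-f_g(0)\big)\,\nu(dx)\,dt .
\]
So $H_g$ has the required regularity, with
\[
|H_g'(v-s)|\le\kappa(s):=2\int_0^\infty|W'(s)-W'(s-t)|\,\nu[t,\infty)\,dt .
\]
Indeed $\kappa$ is locally integrable, because $W'$ has locally bounded variation on $\R$ and $\int(t\wedge1)\,\nu[t,\infty)\,dt<\infty$. Let $g\uparrow\one_{[0,r)}$ in \eqref{volt}. For fixed $z$, the bounded function $d(v)=\sup_{r\le z-v}|D(v,r)|$ on $(-\infty,z)$ vanishes for $v\le\bar y$ and satisfies $d\le\kappa*d$. Gronwall's lemma gives $D=0$.

\smallskip
\emph{Step 4: case} (S). Take $g=\one_{[0,r)}$. By Lemma~\ref{Ldown}, $f_g(x)=\P(r\mathbf b>x)$, so $H_g(v-s)=\P(r\mathbf s>s)$. This function has the required regularity, and \eqref{volt} becomes
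\[
D(v,r)=\delta\,\E\big[D(v-r\mathbf s,\,r\mathbf s)\big].
\]
This identity and \eqref{constraint} hold trivially for $v,z\le\bar y$, and $D$ grows at most polynomially. For $\theta>0$ set
\[
\varphi(r)=e^{-r}\int_\R e^{-\theta v}D(v,r/\theta)\,dv,\qquad\text{so that}\quad\int_\R e^{-\theta v}D(v-s,s)\,dv=\varphi(\theta s).
\]
Then $\varphi$ satisfies the hypotheses of Lemma~\ref{Lmel}, so it vanishes for every $\theta$. Thus $D(\cdot,r)=0$ almost everywhere, for each $r$. By left-continuity, $D(v,\cdot)\equiv0$ for almost all $v$.

\smallskip
\emph{Step 5: conclusion.} In both cases \eqref{lin} reduces to $\Delta\mu_z(H)=\Delta G_z(\cL H)$. Taking $H=\int W(x-\cdot)f(x)\,dx$ with $f\in C_c^\infty(-\infty,z)$ gives $\Delta G_z=0$. Arbitrary $H\in C_c^\infty$ then gives $\Delta\mu_z=0$. This completes the induction.
\end{proof}

\begin{proposition}\label{Pone}
Two proper solutions from the same state have the same law.
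\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma~\ref{Lred} for finite sets $F$ disjoint from $[y,\bar y]$. By passing to a limit, we may assume that $F$ has points below $y$; let $a$ be the largest of them. We claim that $\E[f(Y_t);T_F>t]$ depends on the solution only through $y$ and $B\cap[a,\infty)$. We use induction on the number of points of $F$ above $\bar y$.

If there are none, let $z\to\infty$ in Proposition~\ref{Pexit}. Otherwise let $z$ be the smallest. Proposition~\ref{Pexit} determines the contribution of $\{t<\sigma_z\}$. On the rest of $\{T_F>t\}$ we have $\sigma_z\le t$ and $Y_{\sigma_z}\in(z,\infty)\setminus F$. The restarted solution is proper, fresh above $z$, and has fewer points of $F$ above it. The induction hypothesis and the law of $(\sigma_z,Y_{\sigma_z})$ determine this contribution too.
\end{proof}

\section{Scaling limits and existence}\label{S6}

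\subsection{Limit points}

Let $(\eta_j,\tilde\eta_j)$ be i.i.d.\ with law $p\otimes\tilde p$. Let $X$ have steps $\eta_j$. Let $S$ use the step $\tilde\eta_j$ at first visits and $\eta_j$ otherwise. Then $S_k=X_k+X'_{r_k}$, where $r_k=\#\{S_0,\dots,S_{k-1}\}$ and $X'$ is a random walk with mean step $\delta$. Put $\xi^n_t=X_{\lfloor n^\alpha t\rfloor}/n$ and $A^n_t=r_{\lfloor n^\alpha t\rfloor}/n$. By the law of large numbers,
\begin{equation}\label{dec}
|Y^n_t-\xi^n_t-\delta A^n_t|\le\eps_n(1+A^n_t),\qquad\eps_n:=\sup_j\frac{|X'_j-\delta j|}{n+j}\to0\quad\text{a.s.}
\end{equation}
Also $\xi^n\Rightarrow\xi$.

Suppose that $(A^n)$ is $C$-tight. Then $(Y^n)$ is tight. Along a subsequence, $(\xi^n,A^n,Y^n)$ converges to some $(\xi,A,Y)$ with $Y=\xi+\delta A$, and we may assume that the convergence is almost sure. The increments of $X$ are independent of the past, so $\xi$ is a L\'evy process for the filtration of $(\xi,A)$. For large $n$, the range of $Y^n$ on $[0,t]$ lies in any given neighbourhood of $R_t$. Hence $A_t\le|R_t|$. It remains to prove $C$-tightness and the reverse inequality.

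\subsection{The case $|\delta|<1$}

Fix $T$ and $\eta>0$. Let $\omega_n$ be the largest increment of $A^n$ over a subinterval of $[0,T]$ of length $\eta$, and let $w_n'$ be the Skorokhod modulus of $\xi^n$ at $\eta$. Such an interval splits into at most two pieces on which $\xi^n$ oscillates by at most $w'_n$. On each piece, $A^n$ increases by at most the oscillation of $Y^n$ plus $1/n$. So \eqref{dec} gives
\begin{equation}\label{mod}
(1-|\delta|)\,\omega_n\le2w_n'+4\eps_n(1+A^n_T)+2/n .
\end{equation}
Since $A^n_T\le\lceil T/\eta\rceil\omega_n$, the sequence $(A^n)$ is $C$-tight.

Let $u$ be the $1$-potential density of $\xi$. Put $U_n(x)=n^{-\beta}\sum_{k\ge0}e^{-k/n^\alpha}\P(X_k=\lfloor nx\rfloor)$.

\begin{lemma}\label{Lfour}
We have $U_n\to u$ uniformly, and $v_n:=n\,(U_n(\cdot+1/n)-U_n)\to u'$ in $L^1(\R)$.
\end{lemma}

\begin{proof}
Let $\hat p$ be the characteristic function of $p$, and put $d_n(\theta)=n^\alpha(1-e^{-1/n^\alpha}\hat p(\theta/n))$. Then $d_n\to1+\Psi$. On $[-\pi,\pi]$ we have $\operatorname{Re}(1-\hat p(\theta))\ge|\theta|^\alpha/C$. Since $p$ is centred with tails $O(x^{-\alpha})$, we also have $|\hat p'(\theta)|\le C|\theta|^\beta$. So $|d_n|\ge(1+|\theta|)^\alpha/C$ and $|d_n'|\le C|\theta|^\beta$ on $[-\pi n,\pi n]$. Fourier inversion gives the first claim.

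For $x\in\Z/n$ we have $2\pi v_n(x)=\int_{-\pi n}^{\pi n}e^{-i\theta x}f_n(\theta)\,d\theta$, where $f_n=n(e^{-i\theta/n}-1)/d_n$ is periodic and
\[
|f_n(\theta)|\le C(1+|\theta|)^{-\beta},\qquad|f_n'(\theta)|\le C(1+|\theta|)^{-\alpha}.
\]
By integration by parts, the region $|\theta|>\ell$ contributes $O(\ell^{-\beta}/|x|)$. Taking $\ell$ large shows that $v_n$ converges pointwise off $0$. Taking $\ell=1/|x|$, and using $|v_n(0)|\le Cn^{1-\beta}$, gives $|v_n(x)|\le C|x|^{\beta-1}$. By Parseval's identity, $\int x^2v_n(x)^2dx$ is bounded. These three facts imply convergence in $L^1$, and the limit must be $u'$.
\end{proof}

The next lemma says that a site which is approached is also visited.

\begin{lemma}\label{Lhit}
Let $z\in\R$, $z_n=\lfloor nz\rfloor$ and $t<t'$. Then
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\P\Big(\inf_{s\le t}|Y^n_s-z|\le\eps,\ \ S_k\ne z_n\text{ for all }k\le n^\alpha t'\Big)=0 .
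\]
\end{lemma}

\begin{proof}
Put $H(x)=1-u(z-x)/u(0)$, and $H_n(j)=1-U_n((z_n-j)/n)/U_n(0)\ge0$ for $j\in\Z$. The function $H_n$ is superharmonic for $p$ off $z_n$. At the first visit to $j$, the drift of $H_n(S)$ changes by
\[
b_n(j)=\sum_i\kappa_i\big(H_n(j+i+1)-H_n(j+i)\big),\qquad\kappa_i:=\tilde p(i,\infty)-p(i,\infty).
\]
Here $\sum|\kappa_i|<\infty$ and $\sum\kappa_i=\delta$. By Lemma~\ref{Lfour}, $nb_n(\lfloor n\,\cdot\rfloor)\to\delta H'$ in $L^1$. By Lemma~\ref{Lu}, for $0<s<1$ the set $\{H\le s\}$ is an interval, and $\int_{\{H\le s\}}(\delta H')^+=|\delta|s$.

Let $\sigma$ be the first time that $|S/n-z|\le\eps$. Let $H^*$ be the supremum of $H(S/n)$ from $\sigma$ until $S$ hits $z_n$, with $H^*=0$ if $\sigma=\infty$. Start at $\sigma$, and stop when $S=z_n$ or $H(S/n)>s$. Each site is visited for the first time at most once, so optional stopping gives
\[
s\,\P(H^*>s)\le\sup_{|x-z|\le\eps}H(x)+|\delta|\,\E[H^*\wedge s]+o(1).
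\]
By Fatou's lemma, $\pi(s)=\limsup_{\eps\downarrow0}\limsup_n\P(H^*>s)$ satisfies $s\pi(s)\le|\delta|\int_0^s\pi$. Thus $\sup\pi\le|\delta|\sup\pi$, and $\pi=0$.

So, with probability tending to one, $S/n$ stays in $\{H\le s\}$ from $\sigma$ until it hits $z_n$. If it stays there for a rescaled time $t'-t$, then by \eqref{dec} the oscillation of $\xi^n$ over that time is at most $2|\{H\le s\}|+o(1)$. By the strong Markov property of $X$, the probability of this is arbitrarily small when $s$ is small.
\end{proof}

Integrate Lemma~\ref{Lhit} over $z$. For $t'>t$, the measure of the set of $z\in R_t$ such that $z_n$ is unvisited at time $n^\alpha t'$ tends to $0$ in probability. Hence $|R_t|\le A_{t'}$. Letting $t'\downarrow t$ shows that every limit point solves \eqref{main}.

\subsection{The case $1\le\delta<1/\beta$}

We work under Theorem~\ref{T3}(3). Define $w(i)=0$ for $i\le0$, and
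\[
\sum_{i\ge1}w(i)x^i=\frac{p(-1)\,x}{\sum_jp(j)x^{j+1}-x}=\frac{p(-1)\,x}{(1-x)\big(1-\sum_{j\ge0}p[j,\infty)x^j\big)} .
\]
The first expression gives $\sum_jp(j)w(i-j)=w(i)$ for $i\ge1$. The second shows that $w$ is non-decreasing. By Karamata's theorem \cite{BGT}, $w(i)\sim Ci^\beta$. For $i\ge1$ put
\[
\tilde w(i)=\sum_j\tilde p(j)w(i-j)>0,\qquad\Pi(i)=\prod_{l=1}^{i-1}\frac{\tilde w(l)}{w(l)} .
\]
With $\kappa_j$ as above,
\[
e(l):=\frac{\tilde w(l)}{w(l)}-1=-\sum_{j\ge-1}\kappa_j\,\frac{w(l-j)-w(l-j-1)}{w(l)}\longrightarrow0 .
\]
For each $j$, the sum of the last fraction over $n\le l<xn$ tends to $\beta\log x$, and it is at most $w(\lceil xn\rceil+1)/w(n)$. By dominated convergence,
\begin{equation}\label{rv}
\sum_{n\le l<xn}e(l)\to-\lambda\log x,\qquad\limsup_n\sum_{n\le l<xn}|e(l)|\le C\log x .
\end{equation}
In particular, $\Pi$ is regularly varying with index $-\lambda>-1$.

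Consider a stopping time at which $S$ is at a strict record $y$; time $0$ is allowed. Let $a=y-\lfloor\eps n\rfloor$, and let $I$ be the set of unvisited sites in $(a,y)$. Let $M$ be the maximum of $S$ before it next hits $a$, and put $\mathsf M_n=(M-y)/n$. Probabilities in the next lemma are conditional on the past.

\begin{lemma}\label{Ldisc}
There is a function $\vartheta$ with $\vartheta(0+)=0$ such that $\limsup_n\sup_I\P(\mathsf M_n\ge r)\le\vartheta(\eps/r)$. At time $0$,
\begin{equation}\label{limabel}
\lim_{n\to\infty}\frac{\E[(r-\mathsf M_n)_+^{1-\lambda}]}{1-\lambda}=\int_0^rs^\beta(s+\eps)^{-\beta-\lambda}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $m>y$. Multiply $w(m-S_k)$ by the factor $(w/\tilde w)(m-x)$ each time an excited step is taken from a site $x$. The result is a bounded martingale until $S$ leaves $(a,m)$. If $S$ leaves at $a$, the excited steps were taken exactly from $I\cup[y,M]$. Therefore
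\[
\E[\Pi(m-M);M<m]=\Pi(m-y+1)\,\frac{w(m-y)}{w(m-a)}\prod_{x\in I}\frac{\tilde w}{w}(m-x).
\]
Sum over $y<m\le y+rn$ and divide by $n\Pi(n)$. By Karamata's theorem, the left side becomes $\E[(r-\mathsf M_n)_+^{1-\lambda}]/(1-\lambda)+o(1)$.

At time $0$, the right side of the display equals $\Pi(m-a)\,w(m-y)/w(m-a)$, and \eqref{limabel} follows. In general, \eqref{rv} and Fatou's lemma give
\[
\liminf_n\inf_I\E\big[(1-\mathsf M_n/r)_+^{1-\lambda}\big]\ge(1-\lambda)\int_0^1s^{-\lambda}\Big(\frac s{s+\eps/r}\Big)^Cds .
\]
The right side tends to $1$ as $\eps/r\to0$.
\end{proof}

\emph{Tightness.} Fix $T$ and $\ell>0$. By Lemma~\ref{Ldisc}, the maximum of $Y^n$ before it reaches $-\ell$ is tight. By \eqref{dec} and $\delta>0$, we have $\xi^n\le-\ell+o(1)$ when $Y^n$ reaches $-\ell$. For large $\ell$, this is unlikely to happen before time $T$. So $\sup_{[0,T]}|Y^n|$ and $A^n_T$ are tight.

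Fix $r>0$, and then $\eps<r$ small. By Lemma~\ref{Ldisc}, the following holds with high probability. After its first passage above any level in $r\mathbb N$ that it reaches by time $T$, the process $Y^n$ falls by $\eps$ before it rises by $r$. Now consider a time interval $[s,s')\subset[0,T]$ on which $\xi^n$ oscillates by less than $\eps/2$. There $Y^n$ cannot fall by $\eps$. Let $z$ be the first level of $r\mathbb N$ above $\max_{[0,s]}Y^n$, and let $z'$ be the position of $Y^n$ at its first passage above $z$. All sites discovered during $[s,s')$ lie, after rescaling, in
\[
[Y^n_s-\eps,Y^n_s]\cup[z-r,z]\cup[z'-\eps,z'+r].
\]
So $A^n$ increases by at most $4r+o(1)$ on $[s,s')$. Since $(\xi^n)$ is tight, $(A^n)$ is $C$-tight.

\smallskip
\emph{Identification.} The limit $Y$ has no negative jumps. Let $O_t$ be the union of the open intervals $(Y_{s'},Y_s)$ with $s<s'\le t$ and $Y_{s'}<Y_s$. The walk visits every level that it crosses downwards, so $|O_t|\le A_t\le|R_t|$.

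\begin{lemma}\label{Linc}
All but countably many $z\in R_t\setminus O_t$ satisfy
\begin{equation}\label{inc}
z>0,\qquad\tau_z=\tau_{z+}<t,\qquad Y_{\tau_z-}=Y_{\tau_z}=z,\qquad Y\ge z\text{ on }[\tau_z,t].
\end{equation}
\end{lemma}

\begin{proof}
Discard $0$, $Y_t$, the endpoints of jumps, the endpoints of components of $O_t$, and the discontinuities of $z\mapsto\tau_z$. For any remaining $z$, the time $T_z\in(0,t)$ is a continuity point of $Y$. If $Y$ were above $z$ before $T_z$, or below $z$ during $[T_z,t]$, then $z$ would be an endpoint of a component of $O_t$.
\end{proof}

Fix $z$. On the event \eqref{inc}, $Y$ exceeds $z+2r$ before time $t$, for some rational $r>0$. Then for every $\eps>0$ and all large $n$, the process $Y^n$ rises by $r$ before it falls by $\eps$, after its first passage above $z$. By Lemma~\ref{Ldisc}, the event \eqref{inc} has probability zero. Fubini's theorem gives $|R_t\setminus O_t|=0$ a.s., so $Y$ solves \eqref{main}.

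Finally, take $a=-\eps$ and consider $\mathsf M_n$ at time $0$. Since $M_{T_a}\le\liminf\mathsf M_n$, equation \eqref{limabel} implies
\[
\int_0^r\E\big[(m-M_{T_a})^{-\lambda};M_{T_a}<m\big]\,dm\ge\int_0^rm^\beta(m-a)^{-\beta-\lambda}\,dm .
\]
The opposite inequality between the integrands is \eqref{abel}. So $Y$ is proper.

\subsection{Existence in case (G)}

Let $|\delta|<1$. Define $Y^n$ and $A^n$ successively on intervals of length $1/n$ by
\[
Y^n_t=\xi_t+\delta A^n_{(t-1/n)^+},\qquad A^n_t=\big|\overline{Y^n[0,t]}\big| .
\]
The bound \eqref{mod} holds without its last two terms. So there is a limit point $Y=\xi+\delta A$, and as before $|O_t|\le A_t\le|R_t|$. Moreover, $A$ increases on any interval by at most the oscillation of $Y$.

Suppose that \eqref{inc} holds for a fixed $z$. Put $\xi'_s=\xi_{\tau_z+s}-\xi_{\tau_z}$ and $m_s=M_{\tau_z+s}-z$. For all small $s$,
\[
A_{\tau_z+s}-A_{\tau_z}\le m_s\le\sup_{[0,s]}\xi'+\delta^+m_s,\qquad\text{and hence}\qquad\xi'_s\ge-\frac{\delta^+}{1-\delta^+}\sup_{[0,s]}\xi' .
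\]
Under diffusive scaling at small times, $\xi'$ converges to a Brownian motion. So the last inequality fails with probability bounded away from zero as $s\downarrow0$. By Blumenthal's zero-one law it fails a.s.\ at arbitrarily small times. Thus \eqref{inc} has probability zero, and $Y$ solves \eqref{main}.

\begin{proof}[\textbf{Proof of Theorems~\ref{T1}, \ref{T2} and \ref{T3}}]
For every stable $\xi$ there is an admissible law $p$ with power tails. When $\xi$ is spectrally positive, it can be chosen on $\{-1,0,1,\dots\}$. A suitable $\tilde p$ with mean $\delta$ clearly exists. So this section gives all the existence statements. Non-existence is Proposition~\ref{Pnon}. Uniqueness follows from Propositions~\ref{Ptwo} and~\ref{Pone} and Lemma~\ref{Label}(3). In each case of Theorem~\ref{T3}, the sequence $(Y^n)$ is tight and all its limit points have the same law, so it converges.
\end{proof}

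\end{document}
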